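\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage[left=2.4cm, right=2.4cm, top=2.2cm, bottom=2.2cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[A short proof of stability of sphere packings]{A short proof of stability for the sphere packing problem in dimensions 8 and 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of B\"or\"oczky, Radchenko and Ramos on the stability of the $E_8$ and Leech packings, both among lattices and among periodic packings. In the periodic case the argument gives more: a packing whose density is within $\varepsilon$ of the optimum follows a copy of the optimal lattice, without vacancies, on most balls of radius $\varepsilon^{-1/100}$.

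The main observation is that the sum of the translates of the magic function over such a packing is nearly constant. This identifies the lattice inside a ball of fixed radius, and no new estimates on modular forms are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{sphere packing problem} asks for the largest proportion of $\R^n$ that can be filled by non-overlapping congruent balls. Apart from the classical cases $n\le 2$ and the case $n=3$ settled by Hales \cite{Hal05}, two dimensions stand out, because in them the linear programming bound of Cohn and Elkies \cite{CoE03} is sharp.
\begin{enumerate}
\item[$n=8:$] Viazovska \cite{Via17} constructed a `magic' auxiliary function which shows that the lattice $E_8$ is optimal.
\item[$n=24:$] Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV17} did the same for the Leech lattice $\Lambda_{24}$. Its optimality among lattices had been proved by Cohn and Kumar \cite{CoK09}.
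\end{enumerate}

We treat the two dimensions together, so throughout the paper
\[
(n,\Lambda,\varrho)=(8,E_8,\sqrt2)\qquad\text{or}\qquad (n,\Lambda,\varrho)=(24,\Lambda_{24},2).
\]
We identify a packing of balls of radius $\varrho/2$ with its set of centers. Thus a \emph{packing} is a set $\Xi\subset\R^n$ whose points are at mutual distances at least $\varrho$. It is \emph{periodic} if it is invariant under some lattice, and then its \emph{center density} is its number of points per unit volume. A \emph{copy} of $\Lambda$ is the image of $\Lambda$ under an isometry of $\R^n$. In this language, \cite{Via17,CKMRV17} show that a periodic packing has center density at most $1$, and that only the copies of $\Lambda$ reach this value.

B\"or\"oczky, Radchenko and Ramos \cite{BRR24} proved that these results are \emph{stable}, and the purpose of this note is to give a simpler proof of their theorems. We begin with lattices. Write $\lambda(L)$ for the minimal length of a non-zero vector of a lattice $L$, and fix a basis $w_1,\dots,w_n$ of $\Lambda$ made of vectors of length $\varrho$. The following statement contains \cite[Theorems 1.3 and 1.4]{BRR24}.

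\begin{theorem}\label{thm:lattice}
There are computable constants $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$, and let $L\subset\R^n$ be a lattice with $\lambda(L)\ge\varrho$ and $\det L\le 1+\varepsilon$. Then some basis $u_1,\dots,u_n$ of $L$ and some orthogonal map $\Phi$ satisfy
\[
\|u_i-\Phi w_i\|\le C\varepsilon\qquad\text{for } i=1,\dots,n.
\]
\end{theorem}

An almost optimal periodic packing may have occasional defects, so one looks at it through a randomly placed window. We say that a property of $x\in\R^n$ holds \emph{with probability at least $\theta$} if, for some lattice $L$, it holds on an $L$-periodic measurable set that fills at least the proportion $\theta$ of $\R^n/L$. We write $V$ for volume, $d_H$ for the Hausdorff distance, and $B$ for the closed unit ball about the origin $o$.

\begin{theorem}\label{thm:periodic}
There are computable constants $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and $R_\varepsilon=\frac{|\log\varepsilon|}{\log|\log\varepsilon|}$. Let $\Xi$ be a periodic packing of center density at least $1-\varepsilon$, and let $K$ be a convex body of diameter at most $2^{140}R_\varepsilon$ that contains a ball of radius $R_\varepsilon$. Then, with probability at least $1-\varepsilon^{1/4}$, a point $x\in\R^n$ admits an isometry $\Phi$ and a set $Z\subset\Lambda$ such that
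\[
d_H\big(\Phi Z,\ \Xi\cap(x+K)\big)\le\varepsilon^{1/3},
\]
and each of the numbers $\#(\Xi\cap(x+K))$, $\#(\Phi Z)$ and $\#(\Phi\Lambda\cap(x+K))$ differs from $V(K)$ by at most $CV(K)/R_\varepsilon$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:periodic} contains \cite[Theorems 1.5 and 1.6]{BRR24}. There the exceptional probability and the relative errors in the cardinalities are $O(R_\varepsilon^{-1/2})$, and the bound on the Hausdorff distance is $c\,e^{R_\varepsilon/c}\varepsilon^{1/4}$. In particular, the bound $O(\varepsilon^{1/4})$ asked for in \cite[Remark 1.7]{BRR24} holds. The corollaries on bin packings and general packings are deduced from the periodic case in \cite[Section 5]{BRR24}, and we do not repeat that deduction.
\end{remark}

The logarithmic size of the window plays no role in our argument. Let us call two sets $X,Y\subset\R^n$ \emph{$\tau$-close on} a set $U$ if
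\[
X\cap U\subset Y+\tau B\qquad\text{and}\qquad Y\cap U\subset X+\tau B.
\]
Theorem \ref{thm:periodic} will follow from the next result by counting lattice points.

\begin{theorem}\label{thm:ball}
There is a computable constant $C$ with the following property. Let $\varepsilon,\tau\in(0,1)$ and $R\ge1$, and let $\Xi$ be a periodic packing of center density at least $1-\varepsilon$. Then, with probability at least
\[
1-CR^{n+4}\,\varepsilon/\tau^{2},
\]
the packing $\Xi$ is $\tau$-close on $x+RB$ to some copy of $\Lambda$.
\end{theorem}

For instance, $R=\varepsilon^{-1/100}$ and $\tau=\varepsilon^{1/3}$ give an exceptional probability $O(\varepsilon^{1/20})$. By \cite[Example 1.8]{BRR24}, the radius cannot be of larger order than $1/\varepsilon$.

Like \cite{BRR24}, we follow the outline of the uniqueness proof of Cohn and Elkies \cite[Section 8]{CoE03}: the magic function $g$ forces squared distances to be almost even integers, an even lattice appears, and this lattice turns out to be unimodular. In \cite{BRR24} the periodic case is carried out on the whole window at once. This calls for lower bounds on $|g|$ at large radii, a saturation of the packing, a density bound for finite packings, and control of the lengths of sums in an intermediate lattice that is only approximately integral. The linear rate for lattices is obtained there by adapting Sections 4--8 of \cite{CoK09}.

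We work instead with the function
\[
F_\Xi(y)=\sum_{p\in\Xi}g(y-p).
\]
The Fourier terms that are usually discarded in the Cohn--Elkies bound show that $F_\Xi$ is close to $1$ in mean square. The single inequality $F_\Xi>3/4$, on a ball of \emph{fixed} radius, then excludes holes, excludes vacant lattice sites, and forces unimodularity. Large windows are reached by comparing overlapping balls. For lattices, the linear rate comes from one regular simplex in $\Lambda$.

Several ingredients have earlier sources. Rounding a Gram matrix to an exactly realizable one was used for spherical codes by B\"or\"oczky and Glazyrin \cite[Section 2]{BoG17}, and for a basis in \cite[Lemma 2.5]{BRR24}. From \cite{BRR24} we also take the averaging over windows, the choice of a short basis in a packing without holes, and the use of the simple zero of $g$. The simplex argument is an elementary instance of the classical notion of a perfect lattice. Cohen, Cohn and Viazovska \cite{CCV26} recently proved uniqueness of the exactly optimal isometry-invariant point processes. The standard spectral formula for variances recalled in their Section 2 is the counterpart of our use of Parseval's identity.

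Section \ref{sec:prelim} lists the facts that we quote and proves two lemmas. Theorem \ref{thm:lattice} is proved in Section \ref{sec:lattice}, and Theorems \ref{thm:ball} and \ref{thm:periodic} in Section \ref{sec:periodic}. No result of \cite{BRR24} or \cite{CoK09} is used.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, constants depend only on $n$. This includes those implied by $O(\cdot)$ and by the words `small enough'. They are all computable, since $g$ is given by explicit formulas and we use no compactness argument.

\subsection{Definitions and properties of lattices}
Lattices have full rank, $\det L$ is the volume of $\R^n/L$, and $L^*$ is the dual lattice. A lattice is \emph{even} if the squared lengths of its vectors are even integers. We use three classical facts.
\begin{enumerate}
\item[(L1)] Every lattice $L$ has a basis $b_1,\dots,b_n$ with $\prod_i\|b_i\|\le 2^{n(n-1)/4}\det L$; see \cite{LLL82}.
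\item[(L2)] If $\Gamma\subset\R^n$ is an even lattice with $\det\Gamma<\sqrt2$ and $\lambda(\Gamma)\ge\varrho$, then $\Gamma=\Phi\Lambda$ for an orthogonal map $\Phi$. Indeed, $(\det\Gamma)^2$ is the determinant of an integral Gram matrix, so $\det\Gamma=1$. The claim is then the characterization of $E_8$ by Mordell \cite{Mor38} and of $\Lambda_{24}$ by Conway \cite{Con69}.
\item[(L3)] $\Lambda$ contains the vertices of a regular $n$-simplex of edge length $\varrho$. In the standard coordinates of \cite[Chapter 4]{CoS99}, take $o$, $\frac12(1,\dots,1)$ and $e_1+e_j$, $2\le j\le 8$, for $E_8$. For $\Lambda_{24}$, take $o$ and the $24$ vectors $8^{-1/2}(1,\dots,1,-3,1,\dots,1)$.
\end{enumerate}
Note also that the parallelepiped spanned by $w_1,\dots,w_n$ has volume $1$ and lies in $2nB$.

\subsection{Properties of the magic functions}
By \cite[Sections 4 and 5]{Via17} and \cite[Section 4]{CKMRV17}, there is a radial Schwartz function $g:\R^n\to\R$ with the following properties. Here $g(t)$ denotes its value on vectors of length $t$, and $\widehat g(\xi)=\int g(y)e^{-2\pi i\langle\xi,y\rangle}dy$.
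\begin{enumerate}
\item[(G1)] $g(o)=\widehat g(o)=1$ and $\widehat g\ge0$.
\item[(G2)] For $t>\varrho$ we have $g(t)=-\sin^2(\pi t^2/2)\,h(t)$, where $h(t)=\int_0^\infty a(s)e^{-\pi t^2s}\,ds$ for an explicit positive function $a$.
\item[(G3)] $g(\varrho)=0$ and $g'(\varrho)\ne0$. If $n=24$, then $g(\sqrt2)=1/156$.
\end{enumerate}
Thus $g(t)\le0$ for $t\ge\varrho$, with equality when $t^2\in2\Z$. Since $h$ is positive and decreasing, and $|\sin(\pi s/2)|\ge\dist(s,2\Z)$, for every $D>\varrho$ we have
\begin{equation}\label{eq:zeros}
\dist(t^2,2\Z)^2\le |g(t)|/h(D)\qquad\text{for }\varrho\le t\le D.
\end{equation}

For any packing $\Xi$, finite or not, put $F_\Xi(y)=\sum_{p\in\Xi}g(y-p)$. As $g$ is a Schwartz function, the gradient of $F_\Xi$ is bounded by a constant independent of $\Xi$. At the points of the packing,
\begin{equation}\label{eq:centers}
1-F_\Xi(p)=\sum_{q\in\Xi\setminus\{p\}}|g(p-q)|\ge0\qquad\text{for }p\in\Xi.
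\end{equation}
The next lemma is the computation of \cite[Theorem 3.1]{CoE03} with all terms kept.

\begin{lemma}\label{lem:poisson}
Let $\Xi$ be a packing invariant under a lattice $L$, and let $S$ be a set of representatives of $\Xi/L$. Suppose that the center density $\Delta=\#S/\det L$ is at least $1-\varepsilon$, where $0<\varepsilon<1$. Then $\Delta\le1$,
\[
\frac1{\det L}\sum_{p\in S}\big(1-F_\Xi(p)\big)\le\varepsilon,
\qquad\text{and}\qquad
\frac1{\det L}\int_{\R^n/L}(F_\Xi-1)^2=O(\varepsilon).
\]
\end{lemma}

\begin{proof}
Let $\gamma_\xi=(\det L)^{-1}\sum_{p\in S}e^{-2\pi i\langle\xi,p\rangle}$, so that $\gamma_o=\Delta$. Poisson summation gives
\[
F_\Xi(y)=\sum_{\xi\in L^*}\widehat g(\xi)\,\gamma_\xi\, e^{2\pi i\langle\xi,y\rangle}.
\]
Summing over $y\in S$ and rearranging, we obtain
\[
\frac1{\det L}\sum_{p\in S}\big(1-F_\Xi(p)\big)+\sum_{\xi\in L^*\setminus\{o\}}\widehat g(\xi)|\gamma_\xi|^2=\Delta(1-\Delta).
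\]
Every term on the left is non-negative. Hence $\Delta\le1$, and each of the two parts of the left-hand side is at most $\varepsilon$. By Parseval's identity, the mean of $(F_\Xi-1)^2$ equals
\[
(1-\Delta)^2+\sum_{\xi\in L^*\setminus\{o\}}\widehat g(\xi)^2|\gamma_\xi|^2\le\varepsilon^2+\varepsilon\max\widehat g.\qedhere
\]
\end{proof}

\subsection{Approximating a set by part of an even lattice}
Call a set $X$ \emph{$\delta$-even} if $\dist(\|p-q\|^2,2\Z)\le\delta$ for all $p,q\in X$. We shall twice use the following remark, which is clear from the eigenvalues: if $T$ is symmetric and positive definite, then $\|T-I\|\le\|T^2-I\|$ in the operator norm.

\begin{lemma}\label{lem:round}
Let $X\subset DB$ be a $\delta$-even set that contains $o$ and vectors $b_1,\dots,b_n$ with $|\det[b_1,\dots,b_n]|\ge1$. If $\delta$ is small enough, then there are points
\[
p'=p+O(\delta),\qquad p\in X,
\]
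which generate an even lattice. Moreover, $o'=o$ and $b_i'=Tb_i$ for a symmetric positive definite matrix $T=I+O(\delta)$. The constants here may depend on $D$.
\end{lemma}

\begin{proof}
For $p,q\in X$, let $k(p,q)$ be the integer nearest to $\langle p,q\rangle$. Since $o\in X$ and $2\langle p,q\rangle=\|p\|^2+\|q\|^2-\|p-q\|^2$, we have $k(p,q)=\langle p,q\rangle+O(\delta)$, and $k(p,p)$ is even.

Let $A=[b_1,\dots,b_n]$. By Cramer's rule, both $A$ and $A^{-1}$ are $O(1)$. The symmetric integer matrix $H=[k(b_i,b_j)]$ equals $A^tA+O(\delta)$. Hence $A^{-t}HA^{-1}=I+O(\delta)$ has a positive definite square root $T=I+O(\delta)$, and $H=(TA)^t(TA)$. For $p\in X$, define
\[
k_p=\big(k(p,b_i)\big)_{i=1}^n\in\Z^n,\qquad p'=(TA)^{-t}k_p.
\]
Then $o'=o$ and $b_i'=Tb_i$, and $k_p=A^tp+O(\delta)$ gives $p'=p+O(\delta)$.

Now $\langle p',q'\rangle=k_p^tH^{-1}k_q$, so the number
\[
\det H\cdot\big(\langle p',q'\rangle-k(p,q)\big)
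\]
is an integer. It is also $O(\delta)$, and therefore it is zero. So the points $p'$ have integral scalar products and even squared lengths. The group that they generate lies between the lattices $TA\Z^n$ and $(TA)^{-t}\Z^n$, and hence it is an even lattice.
\end{proof}

\section{Stability for lattice packings}\label{sec:lattice}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
\textit{Step 1: recognizing the lattice.} Lemma \ref{lem:poisson} with $S=\{o\}$, together with \eqref{eq:centers}, gives $\det L\ge1$ and
\begin{equation}\label{eq:small}
|g(u)|\le\varepsilon\det L\le2\varepsilon\qquad\text{for }u\in L\setminus\{o\}.
\end{equation}
Take a basis $b_1,\dots,b_n$ of $L$ as in (L1). All its vectors have length at least $1$, so they all have length $O(1)$. By \eqref{eq:zeros} and \eqref{eq:small}, the set $\{o,b_1,\dots,b_n\}$ is $O(\sqrt\varepsilon)$-even. Lemma \ref{lem:round} shows that $L=M\Gamma$, where $\Gamma$ is an even lattice and $M=T^{-1}=I+O(\sqrt\varepsilon)$ is symmetric and positive definite.

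For small $\varepsilon$ we have $\det\Gamma=1+O(\sqrt\varepsilon)<\sqrt2$. The even integer $\lambda(\Gamma)^2$ is at least $\varrho^2-O(\sqrt\varepsilon)$, and hence at least $\varrho^2$. By (L2), $\Gamma=\Phi\Lambda$ for an orthogonal map $\Phi$.

\medskip
\noindent\textit{Step 2: the linear rate.} By (L3), $\Gamma$ contains the vertices $s_0=o,s_1,\dots,s_n$ of a regular simplex of edge length $\varrho$. For $i\ne j$, the vector $M(s_i-s_j)\in L$ has length $\varrho+O(\sqrt\varepsilon)$. Since $\varrho$ is a simple zero of $g$, \eqref{eq:small} improves this length to $\varrho+O(\varepsilon)$. By polarization,
\[
\langle (M^2-I)s_i,s_j\rangle=\langle Ms_i,Ms_j\rangle-\langle s_i,s_j\rangle=O(\varepsilon)\qquad\text{for }i,j=1,\dots,n.
\]
The vectors $s_1,\dots,s_n$ form a basis of $\R^n$ with a fixed Gram matrix. Thus $M^2=I+O(\varepsilon)$, and so $M=I+O(\varepsilon)$. The basis $u_i=M\Phi w_i$ of $L$ has the required property.
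\end{proof}

\section{Stability for periodic packings}\label{sec:periodic}

Using the rapid decay of $g$, we fix once and for all a constant $r\ge20n$ such that
\begin{equation}\label{eq:tail}
\sum_{z\in Y,\ \|z\|>r-2}|g(v-z)|\le0.01\qquad\text{for every packing $Y$ and every }v\in15nB.
\end{equation}
The heart of the proof is the following statement about a single ball.

\begin{prop}\label{prop:local}
Let $\Xi$ be a packing and let $y\in\R^n$. Suppose that $F_\Xi>3/4$ on $y+2rB$, and that $X=\Xi\cap(y+2rB)$ is $\delta$-even with $\delta$ small enough. Then $\Xi$ is $O(\delta)$-close on $y+rB$ to a copy of $\Lambda$.
\end{prop}

\begin{proof}
\textit{Step 1: finding an even lattice.} Since $g(t)\le0$ for $t\ge2$, any point at which $F_\Xi$ is positive lies within distance $2$ of $\Xi$. After a translation we may therefore assume that $o\in X$ and $\|y\|\le2$. For the same reason, there are $b_1,\dots,b_n\in X$ with $\|b_i-12e_i\|\le2$. The matrix $[b_1,\dots,b_n]$ differs from $12I$ by at most $2\sqrt n<10$ in norm, so its determinant exceeds $1$ in absolute value.

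Lemma \ref{lem:round} now gives an even lattice $\Gamma$ containing $X'=\{p':p\in X\}$. For distinct $p,q\in X$, the even integer $\|p'-q'\|^2$ is at least $\varrho^2-O(\delta)$, and hence at least $\varrho^2$. So $p\mapsto p'$ is injective, and $X'$ is a packing.

The points of $\Xi\setminus X$ make a non-positive contribution to $F_\Xi$ on $y+rB$. As $\#X=O(1)$, on that ball we have $3/4<F_\Xi\le F_X=F_{X'}+O(\delta)$. Consequently,
\begin{equation}\label{eq:key}
F_{X'}>0.74\qquad\text{on }y+rB.
\end{equation}

\medskip
\noindent\textit{Step 2: there are no vacancies.} Let $z\in\Gamma\setminus X'$. The squared distances from $z$ to the points of $X'$ are positive even integers. If $n=8$, this gives $F_{X'}(z)=0$. If $n=24$, only the points $p'$ with $\|p'-z\|^2=2$ contribute to $F_{X'}(z)$. Their mutual distances are at least $2$, so the vectors $p'-z$ have pairwise non-positive scalar products. By Rankin's bound \cite{Ran55}, a set of non-zero vectors in $\R^n$ with this property has at most $2n$ elements. Hence $F_{X'}(z)\le48/156<1/3$ by (G3).

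In both cases \eqref{eq:key} shows that $z\notin y+rB$. In other words,
\begin{equation}\label{eq:full}
\Gamma\cap(y+rB)\subset X'.
\end{equation}
It follows that $\Xi$ and $\Gamma$ are $O(\delta)$-close on $y+rB$. It also follows that $\Gamma\cap2B$ is contained in the packing $X'$, so $\lambda(\Gamma)\ge\varrho$.

\medskip
\noindent\textit{Step 3: the lattice is unimodular.} By \eqref{eq:full}, the points of $\Gamma\setminus X'$ have length greater than $r-2$. Since $15nB\subset y+rB$, we deduce from \eqref{eq:tail} and \eqref{eq:key} that $F_\Gamma>0.73$ on $15nB$. This ball contains the parallelepiped spanned by the independent vectors $b_1',\dots,b_n'\in\Gamma$, so by periodicity $F_\Gamma>0.73$ everywhere. But the mean of $F_\Gamma$ over $\R^n/\Gamma$ is $\widehat g(o)/\det\Gamma=1/\det\Gamma$. Therefore $\det\Gamma<1/0.73<\sqrt2$, and $\Gamma$ is a copy of $\Lambda$ by (L2).
\end{proof}

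Next we pass from balls of radius $r$ to large balls.

\begin{lemma}\label{lem:glue}
Let $R\ge1$. Suppose that for every $y\in x+RB$, the packing $\Xi$ is $\sigma$-close on $y+rB$ to a copy $\Gamma_y$ of $\Lambda$. If $R^2\sigma$ is small enough, then $\Xi$ is $O(R^2\sigma)$-close to $\Gamma_x$ on $x+RB$.
\end{lemma}

\begin{proof}
Assume that $x=o$. First let $y,\tilde y\in RB$ satisfy $\|y-\tilde y\|\le1$. Choose $z_0,\dots,z_n\in\Gamma_y$ within distance $2n+2$ of $y$, such that $z_1-z_0,\dots,z_n-z_0$ is an orthogonal image of the basis $w_1,\dots,w_n$. Each $z_i$ is within $\sigma$ of a point of $\Xi$, and that point lies in $\tilde y+rB$. So $z_i$ is within $2\sigma$ of some $\tilde z_i\in\Gamma_{\tilde y}$. Any $z\in\Gamma_y\cap3RB$ can be written as $\sum_{i=0}^nm_iz_i$ with integers $m_i=O(R)$ of sum $1$. The point $\sum_{i=0}^nm_i\tilde z_i$ then belongs to $\Gamma_{\tilde y}$, and its distance from $z$ is at most $C_1R\sigma$ for a constant $C_1$.

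Now let $y,\tilde y\in RB$ be arbitrary, and divide the segment between them into at most $3R$ pieces of length at most $1$. Starting from a point of $\Gamma_y\cap2RB$, apply the previous paragraph to each piece in turn. The total displacement is at most $\eta=3C_1R^2\sigma\le1$, so the point never leaves $3RB$. Hence
\[
\Gamma_y\cap2RB\subset\Gamma_{\tilde y}+\eta B\qquad\text{for all }y,\tilde y\in RB.
\]

A point $p\in\Xi\cap RB$ is within $\sigma$ of $\Gamma_p\cap2RB$, and so within $\sigma+\eta$ of $\Gamma_o$. A point $z\in\Gamma_o\cap RB$ is within $\eta$ of $\Gamma_z\cap(z+rB)$, and so within $\eta+\sigma$ of $\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $\delta=c\tau/R^2$ for a small constant $c\in(0,1)$. Call a point $v\in\R^n$ a \emph{defect} if
\[
F_\Xi(v)\le3/4,\qquad\text{or}\qquad v\in\Xi\ \text{ and }\ 1-F_\Xi(v)>h(4r)\,\delta^2.
\]
Suppose that $x+(R+2r)B$ contains no defect. By \eqref{eq:zeros} and \eqref{eq:centers}, the hypotheses of Proposition \ref{prop:local} then hold for every $y\in x+RB$. By Lemma \ref{lem:glue}, $\Xi$ is $O(R^2\delta)$-close on $x+RB$ to a copy of $\Lambda$. If $c$ is small enough, it is $\tau$-close.

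It remains to show that defects are rare. Let $U=(R+2r+1)B$, and consider the non-negative periodic function
\[
\mathcal E(x)=\int_{x+U}(F_\Xi-1)^2+\sum_{p\in\Xi\cap(x+U)}\big(1-F_\Xi(p)\big).
\]
By Lemma \ref{lem:poisson} and Fubini's theorem, its mean is $O(\varepsilon V(U))=O(\varepsilon R^n)$. Suppose that $v\in x+(R+2r)B$ is a defect. If it is of the first kind, then the integral over $v+B$ is at least a positive constant, because $F_\Xi$ has bounded gradient. If it is of the second kind, then the sum exceeds $h(4r)\delta^2$. In either case $\mathcal E(x)\ge c'\delta^2$ for a constant $c'>0$. By Markov's inequality, this happens with probability $O(\varepsilon R^n/\delta^2)=O(R^{n+4}\varepsilon/\tau^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
A translation of $K$ only translates the set of admissible points $x$. So we may assume that $R_\varepsilon B\subset K\subset RB$, where $R=2^{140}R_\varepsilon$. We apply Theorem \ref{thm:ball} with this $R$ and with $\tau=\varepsilon^{1/3}$. For small $\varepsilon$ we have $\tau<1/2$, and the exceptional probability is at most $CR^{n+4}\varepsilon^{1/3}\le\varepsilon^{1/4}$.

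Suppose that $\Xi$ is $\tau$-close to $\Gamma=\Phi\Lambda$ on $x+RB$. Each point of $\Xi\cap(x+K)$ is within $\tau$ of exactly one point of $\Gamma$, and distinct points have distinct partners. Let $\Phi Z$ be the set of these partners. Then
\[
d_H\big(\Phi Z,\ \Xi\cap(x+K)\big)\le\tau\qquad\text{and}\qquad\#(\Phi Z)=\#(\Xi\cap(x+K)).
\]

For $s>-R_\varepsilon$, put $K_s=x+(1+s/R_\varepsilon)K$. By convexity, $K_s+tB\subset K_{s+t}$ for $t\ge0$. If $W$ denotes either $\Phi Z$ or $\Gamma\cap(x+K)$, we therefore have $\Gamma\cap K_{-1}\subset W\subset\Gamma\cap K_1$. Let $P\subset2nB$ be a fundamental parallelepiped for the translations of $\Gamma$. Then $W+P$ has volume $\#W$, and
\[
K_{-2n-1}\subset W+P\subset K_{2n+1}.
\]
Comparing volumes gives $\#W=\big(1+O(1/R_\varepsilon)\big)V(K)$, which completes the proof.
\end{proof}

\end{document}
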